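# Short proofs of the flat wall theorem and the Erdős–Pósa theorems for graphs labelled by two groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huynh, Joos and Wollan proved a Flat Wall Theorem for graphs labelled by two arbitrary groups, and deduced two Erdős–Pósa theorems for cycles that are non-zero in both groups. We give a shorter proof of their structure theorem, with polynomial bounds, and correct a slip in its statement. We also prove their half-integral Erdős–Pósa theorem directly, without flat walls or clique minors.

## 1. Introduction

The main result of Huynh, Joos and Wollan [HJW] is the structure theorem stated below as Theorem A. They deduce from it Theorem B, which generalises Reed's theorem on odd cycles [R], and Theorem C.

**Previous proofs.** I know of no proof of these theorems in full generality other than the original one. It derives Theorem A from the ordinary Flat Wall Theorem and the packing theorem for non-zero paths, through fifteen auxiliary statements (numbers 20, 21, 24–31 and 33–37 in the arXiv version). Its bounds are iterated hypergraph Ramsey numbers.

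Thomas and Yoo [TY] follow the same outline for undirected labellings. Lokshtanov, Ramanujan and Saurabh [LRS] prove Theorem B for one group, also through clique minors and flat walls. Gollin, Hendrey, Kawarabayashi, Kwon and Oum [GHKKO] prove a half-integral theorem for undirected abelian labellings. It implies Theorem B when all group elements have order at most two.

**What is new.**

1. The proof of Theorem A is shorter and gives polynomial bounds.
   - In the clique case, we never reroute a family of paths through the model. We choose four hitting sets that do not interfere, and a single path gives a contradiction.
   - One pigeonhole argument on types of cycles replaces the case analyses that make the bricks non-zero.
   - The linkages are separated by halving, and attached to the final wall by nested U-turns.
2. Theorem B is proved without Theorem A or the Flat Wall Theorem (Section 4).
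3. Theorem A as printed omits the words "the block of", and is false without them (Remark 1).

**What is borrowed.** From [HJW] I keep the division into a clique case and a flat case. I also keep these devices, all proved again here:

- the exchange argument in Lemma 3;
- the pairing of branch trees, which goes back to [GGRSV], and its use for one group after the other;
- brick-by-brick rerouting;
- the surrounding cycle and the joining of paths of different values in Section 7.

Lemma 6 is a standard argument going back to [R]. Overlaying two disjoint families to get a half-integral packing is also a familiar idea; see for example [Ch].

## 2. Definitions, statements and cited results

**Labels.** Graphs are finite and may have loops and parallel edges. A loop is a block by itself, and a cycle of length two counts as 2-connected. An *$N$-path* has two distinct ends in $N$ and no other vertex in $N$.

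The groups $\Gamma_1,\Gamma_2$ are written additively but need not be abelian. Each edge has an orientation and a label in each group. The *$i$-value* of a walk is the ordered sum of its $\Gamma_i$-labels, negated on edges traversed backwards. The walk is *$i$-non-zero* if this value is not $0$.

The *type* of a cycle is the set of $i$ for which it is $i$-non-zero. A cycle of type $\{1,2\}$ is *good*. A subgraph is *$i$-balanced* if it has no $i$-non-zero cycle, and *$i$-null* if all its $\Gamma_i$-labels are $0$.

*Shifting* at a vertex adds some $\alpha$ on the right of the labels entering it and $-\alpha$ on the left of those leaving it. This preserves types. Shifting along a spanning forest makes any $i$-balanced subgraph $i$-null, without changing the other coordinate.

**Walls.** For even $r\ge4$, take the vertices $(x,y)$ with $0\le x\le 2r+1$ and $0\le y\le r$, where $y$ increases downwards. Join $(x,y)$ to $(x+1,y)$, and also to $(x,y+1)$ if $x+y$ is even. Delete the two vertices of degree one. A subdivision $W$ of this graph is an *$r$-wall*, or a wall of *size* $r$. The half-turn is a symmetry of this picture.

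*Row* $y$ is the path at height $y$, and *column* $b$ is the path through the vertices with $x\in\{2b,2b+1\}$. Paths can be routed along rows and columns as in a grid. A *subwall* is a wall obtained by selecting some rows and columns and trimming them.

A *rung* is a subdivided vertical edge. The *bricks* are the cycles bounding finite faces, and a *layer* consists of the bricks between two consecutive rows. The outer cycle is $\partial W$. The *corners* are the ends of the first and last rows. The *nails* are the other vertices that had degree two before subdividing. The *top nails* $(2b+1,0)$ are upper ends of columns, and are ordered from left to right.

A *separation* $(A,B)$ of $G$ is a pair of edge-disjoint subgraphs with union $G$. Its *order* is the size of $\Omega=V(A\cap B)$. It *certifies that $W$ is flat* if:

- $W\subseteq B$;
- $\Omega$ lies on $\partial W$ and contains all nails and corners;
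- $B$ has no *cross*, that is, no two disjoint $\Omega$-paths whose ends alternate on $\partial W$.

By (F1) below, the last condition is equivalent to the planarity condition in [HJW].

**Models.** A *$K_t$-model* consists of $t$ disjoint *branch trees* and one *model edge* between each two of them. Any three trees determine a cycle, called a *triangle*. The model is *$i$-odd* if all its triangles are $i$-non-zero.

In a *$(\Gamma_1,\Gamma_2)$-odd* model, each two trees are joined by one or two model edges. For each $i$ and any three trees, some choice of these edges must give an $i$-non-zero triangle.

**Tangles.** A *tangle* of order $q+1$ declares one side of each separation of order at most $q$ to be *small*. No small side may contain all vertices, and no three small sides may cover $G$.

An $r$-wall $W$ gives a tangle $\mathcal T_W$ of order $r+1$, in which $A$ is small when $B$ contains a row. Every column avoiding $V(A\cap B)$ meets that row, and so avoids $A$. Hence:

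**(T1)** A small side of order $q$ meets at most $q$ columns of $W$.

For $|X|<r$, the *large block* of $G-X$ is the unique block $L$ such that $V(L)\cup X$ lies in no small side. Any other block is separated from $L$ in $G-X$ by at most one vertex. Hence:

**(T2)** Every other block of $G-X$ lies in a small side of order at most $|X|+1$.

A $K_t$-model $\pi$ gives a tangle $\mathcal T_\pi$ of order $\lceil 2t/3\rceil$, in which the side that is not small always contains a branch tree. So (T1) gives:

**(T3)** If each tree of $\pi$ meets at least $t$ columns of $W$, then $\mathcal T_\pi\subseteq\mathcal T_W$. If each row of an $r_0$-wall $W_0$ meets more than $r_0$ columns of $W$, then $\mathcal T_{W_0}\subseteq\mathcal T_W$.

For $g<r$, call $W$ *$g$-rich* if the large block of $G-X$ is unbalanced in both coordinates whenever $|X|\le g$.

**Linkages.** Let $N$ be linearly ordered. An *$N$-linkage* $\mathcal P$ is a set of disjoint $N$-paths, each traversed from its left end to its right end. Two paths with ends $a<b$ and $c<d$, where $a<c$, are *in series* if $b<c$, *nested* if $d<b$, and *crossing* otherwise. The linkage is *pure* if all its pairs are of the same kind. Let $I_{\mathcal P}$, $I^\ell_{\mathcal P}$ and $I^r_{\mathcal P}$ be the intervals spanned by all its ends, its left ends and its right ends.

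The linkage is *$i$-clean* with respect to $(A,B)$ if:

- it is pure;
- its paths are $i$-non-zero and internally disjoint from $B$;
- its paths all have the same $i$-value, unless it is in series.

A *clean pair* consists of a 1-clean $\mathcal P$ and a 2-clean $\mathcal Q$ of the same size, disjoint from each other, such that

$$I_{\mathcal P}<I_{\mathcal Q},\quad\text{or neither is in series and } I^\ell_{\mathcal P}<I^\ell_{\mathcal Q}<I^r_{\mathcal P}<I^r_{\mathcal Q}.\tag{1}$$

### The theorems

**Theorem A** ([HJW, Theorem 22]). *There are polynomially bounded functions $T$ and $g$, independent of the groups, with the following property. If $W$ is a $T(t)$-wall in a labelled graph $G$, then one of the following holds.*

**(a)** *There is a $(\Gamma_1,\Gamma_2)$-odd $K_t$-model $\pi$ with $\mathcal T_\pi\subseteq\mathcal T_W$.*

**(b)** *For some $Z$ with $|Z|\le g(t)$, the graph $G-Z$ has a flat $100t$-wall $W_0$ with $\mathcal T_{W_0}\subseteq\mathcal T_W$, top nails $N_0$ and certifying separation $(A_0,B_0)$. Let $K_0$ be the block of $B_0$ containing $W_0$. After shifting, one of the following holds, where "clean" refers to $(A_0,B_0)$.*

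- **(b.i)** *Every brick of $W_0$ is good.*
- **(b.ii)** *For some $i$, the block $K_0$ is $i$-null, every brick of $W_0$ is $(3-i)$-non-zero, and there is an $i$-clean $N_0$-linkage of size $t$.*
- **(b.iii)** *$K_0$ is null in both coordinates, and there is a clean pair of $N_0$-linkages of size $t$.*

**(c)** *For some $i$ and some $Z$ with $|Z|\le g(t)$, the large block of $G-Z$ is $i$-balanced.*

**Theorem B** ([HJW, Theorem 1]). *There is a function $f$, independent of the groups, such that every labelled graph has either $k$ good cycles with each vertex in at most two of them, or at most $f(k)$ vertices meeting all good cycles.*

A labelled graph is *robust* if the following holds for each $i$. Suppose two $i$-non-zero cycles have different edge sets, the same starting vertex and a common edge, and each common edge lies in an $i$-zero cycle. Then their $i$-values differ.

**Theorem C** ([HJW, Theorem 2]). *For robust graphs, Theorem B holds with $k$ disjoint good cycles and a possibly larger $f$.*

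**Remark 1.** As in the proofs in [HJW], "facially non-zero" refers to the bricks. Also, the printed Theorem 22 has $B_0$ where we have $K_0$. Lemmas 35 and 36 of [HJW], on which it rests, give only the block, and the version with $B_0$ is false.

To see this, let $t=7$ and $\Gamma_1=\Gamma_2=\mathbb Z/2$, and label every edge $(1,1)$. Take a sufficiently large Escher wall [R]. It is projective-planar, has no two disjoint odd cycles, and fails (c). Attach $g(7)+1$ pendant triangles at every vertex. There is no $K_7$ minor, so (a) fails. No wall has two disjoint odd bricks, so (b.i) and (b.ii) fail. Finally, $B_0$ contains a pendant triangle at each interior vertex of $W_0$, so it cannot be null.

### Cited results

A *rendition* of a graph $B$ writes $B$ as a union of edge-disjoint subgraphs, called *cells*. Some vertices, called *nodes*, are placed at distinct points of the sphere. Each cell $c$ contains at most three nodes. It has a closed disc $D_c$ with these nodes on its boundary and containing no other node. Two cells meet only in common nodes, and so do their discs.

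Call a wall $W$ *weakly flat* if there is a separation $(A,B)$ with $W\subseteq B$ and $V(A\cap B)\subseteq V(\partial W)$, such that $B$ has a rendition in which the four corners are nodes.

Besides the theorems of Menger, Dilworth and Whitney, we use the following. Only (F3) involves labels. The original proof also quotes (F2), (F3) and (F5).

**(F1) Two Paths Theorem** ([KTW, Theorem 1.4], applied after adding a cycle through $\Omega$). For a cyclically ordered set $\Omega\subseteq V(B)$, the following are equivalent:

- $B$ has no cross;
- some $\Omega$-reduction of $B$ (as in [HJW]) can be drawn in a disc with $\Omega$ in order on the boundary;
- $B$ has a rendition in a disc whose boundary nodes are $\Omega$, in order.

In particular, flat walls are weakly flat.

**(F2) Flat Wall Theorem** ([RS2]; [KTW, Theorem 1.5], as corrected in [A]). There are polynomials $z(p)$ and $R(p,r)$ such that, for every wall $W$ of size at least $R(p,r)$ in a graph $G$, one of the following holds:

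- there is a $K_p$-model each of whose trees meets at least $p$ columns of $W$;
- for some $Z$ with $|Z|\le z(p)$, some $r$-subwall of $W$ avoids $Z$ and is weakly flat in $G-Z$.

**(F3) Non-zero paths** [CGGGLS]. There are either $n$ disjoint $i$-non-zero $N$-paths, or at most $2n-2$ vertices meeting all such paths.

**(F4)** (Mader [M]). There is an integer $c_0$ such that every simple $n$-vertex graph with no $K_m$ minor has at most $c_0m^2n$ edges.

**(F5) Grid theorem** ([RS1, (7.5)]; used only for Theorems B and C). For each $r$ there is $q=q(r)\ge r$ such that every tangle of order $q+1$ contains $\mathcal T_W$ for some $r$-wall $W$.

## 3. Two elementary lemmas

**Lemma 2.** *Let $K$ be 2-connected.*

1. *For distinct vertices $x,y$ and any cycle $C$ of $K$, there are two $x$–$y$ paths in $K$ whose $i$-values differ exactly when $i$ belongs to the type of $C$.*
2. *If $K$ is $i$-unbalanced and $N\subseteq V(K)$ has at least two vertices, then $K$ has an $i$-non-zero $N$-path.*
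3. *If $K$ is unbalanced in both coordinates, then it has a good cycle.*

*Proof.* (1) Join $x$ and $y$ to $C$ by two disjoint paths, and use either arc of $C$.

(2) By (1), some path between two vertices of $N$ is $i$-non-zero. Cut it at the vertices of $N$. One piece is $i$-non-zero.

(3) Take a 1-non-zero cycle $C$. If it is not good, shift to make it 2-null. By (2) there is a 2-non-zero $V(C)$-path $P$. Both cycles through $P$ in $C\cup P$ are 2-non-zero. Their 1-values differ, so one of them is good. ∎

**Lemma 3.** *Let $(F_a:a\in N)$ be disjoint trees with $a\in V(F_a)$. Suppose there are disjoint $N$-paths $P_1,\dots,P_n$, each non-zero in a prescribed coordinate. Then they can be chosen to meet $F_a$ only when $a$ is one of their ends.*

*Proof.* Choose the paths to have as few edges outside the trees as possible. Suppose they meet $F_a$, where $a$ is not an end. Follow $F_a$ from $a$ until it first meets one of the paths, say at a vertex $v$ of the $x$–$y$ path $P_j$.

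The values of the routes $x\to v\to a$ and $a\to v\to y$ add up to the value of $P_j$. So one of these routes can replace $P_j$. The discarded part of $P_j$ joins $F_a$ to $F_x$ or $F_y$, and hence has an edge outside the trees. This contradicts the choice. ∎

**Corollary 4.** *Suppose that, for each $i$, no set of at most $6n-2$ vertices meets all $i$-non-zero $N$-paths. Then there are disjoint $N$-paths $P_1,Q_1,\dots,P_n,Q_n$ with each $P_j$ 1-non-zero and each $Q_j$ 2-non-zero.*

*Proof.* By (F3), take $3n$ disjoint 1-non-zero $N$-paths. Delete one edge from each, and use the pieces as the trees $F_a$. For the remaining $a\in N$, let $F_a$ be the single vertex $a$. By (F3) and Lemma 3, there are $n$ disjoint 2-non-zero $N$-paths that meet at most $2n$ of the first paths. ∎

## 4. A direct proof of Theorem B

**Proposition 5.** *If $G$ has a $6k$-rich wall $W$ of size $(12k)^3$, then it has $k$ distinct good cycles with each vertex in at most two of them.*

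*Proof.* A *strip* is a union of consecutive layers. It is 2-connected and meets every column.

Cut $W$ into $12k$ strips of equal height. If one of them is balanced in a coordinate in which the whole is not, pass to that strip and repeat. This happens at most twice. We reach a strip $S$ cut into $12k$ strips, each unbalanced in the same coordinates as $S$. Keep every second one, obtaining disjoint strips $S_1,\dots,S_{6k}$. Shift so that $S$ is null in each coordinate in which it is balanced.

Take columns $C_1,\dots,C_{6k}$, choose $v_a\in V(S_a\cap C_a)$, and let $N=\{v_1,\dots,v_{6k}\}$. A *frame* is the union of some of the strips $S_a$ and the parts of two columns that run between them. It is a 2-connected subgraph of $S$.

A set $X$ of at most $6k-2$ vertices misses two of the strips and two of the columns. So it misses a frame containing two vertices of $N$. By (T1) and (T2), this frame lies in the large block of $G-X$. By richness and Lemma 2(2), $X$ misses an $i$-non-zero $N$-path for each $i$.

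Corollary 4 now gives paths $P_1,Q_1,\dots,P_k,Q_k$. By Lemma 3, applied to the trees $C_a$, we may assume that they meet only $4k$ of these columns. Assign two of the remaining $2k$ *free* columns to each $j$.

Take the frame formed by these two columns and the four strips containing the ends of $P_j$ and $Q_j$. Let $H_j$ be its union with $P_j\cup Q_j$. Then $H_j$ is 2-connected. It is also $i$-unbalanced for each $i$: either its strips are, or its frame is $i$-null and two vertices of the frame are joined by an $i$-non-zero path. By Lemma 2(3), $H_j$ contains a good cycle.

The strips are pairwise disjoint. The paths and free columns are also pairwise disjoint. So each vertex lies in at most two of the $H_j$. Moreover, two different $H_j$ intersect in a forest, so the cycles are distinct. ∎

**Lemma 6.** *Let $g<r$ and $q=q(r)$. Every labelled graph has $k$ disjoint good cycles, or at most $4kq$ vertices meeting all good cycles, or a subgraph in which some $r$-wall is $g$-rich.*

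*Proof.* Suppose the last outcome fails. For a subgraph $H$, let $\nu$ be the largest number of disjoint good cycles, and $\tau$ the least number of vertices meeting all good cycles. Put $h(0)=0$ and $h(\nu)=(4\nu-1)q$ for $\nu\ge1$. We prove $\tau\le h(\nu)$ by induction on $\nu$. Suppose that $\nu\ge1$ and $\tau>h(\nu)\ge3q$.

Let $(A,B)$ be a separation of $H$ of order at most $q$. Some good cycle avoids $V(A\cap B)$; say it lies in $B-V(A)$. If $A$ also contained a good cycle, the packing numbers $\nu_1,\nu_2$ of $A-V(B)$ and $B-V(A)$ would both be less than $\nu$, with sum at most $\nu$. Then $\tau\le h(\nu_1)+h(\nu_2)+q\le h(\nu)$, a contradiction.

So exactly one side has no good cycle; call it small. This defines a tangle, because a good cycle avoiding three separators is disjoint from the three small sides. Take an $r$-wall from (F5). For $|X|\le g$, the graph $H-X$ has a good cycle, which lies in the large block by (T2). Thus the wall is $g$-rich, a contradiction. ∎

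Theorem B follows, with $f(k)=4k\,q((12k)^3)$.

## 5. Clique models

A model *enlarges* another if each of its trees contains a tree of the other. Put $\varphi(s)=c_0(24s^2)^2s^3$.

**Lemma 7.** *Let $s\ge2$ and $i\in\{1,2\}$, and let $W$ be an $8s$-rich wall. Suppose each tree of a $K_{\varphi(s)}$-model meets at least $8s$ columns of $W$. Then some $i$-odd $K_s$-model enlarges it.*

*Proof.* We use only coordinate $i$. Put $m=24s^2$ and $n=\varphi(s)$, and shift so that all branch trees are null.

**Step 1: a null model.** Fix a branch tree. Shift each other tree as a whole so that all model edges at the fixed tree are null. The zero triangles through the fixed tree now correspond to the remaining null model edges.

If these edges form a graph with a $K_m$ minor, we obtain a null $K_m$-model enlarging the given one. Suppose this happens for no choice of the fixed tree. By (F4), there are then at most $c_0m^2n^2/3$ zero triangles in total. A random set of $s$ trees spans on average at most $(c_0m^2n^2/3)(s/n)^3<1$ of them. So some $s$ trees form an odd model.

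We may therefore assume that we have a null $K_m$-model, with trees $Y_v$. Divide them into $12s$ *batches* of $2s$ trees.

**Step 2: one hitting set per batch.** A *link* of a batch is a non-zero path between two of its trees that is internally disjoint from all its trees. Contract the trees of one batch, and apply (F3) to the $2s$ contracted vertices.

Suppose we obtain $s$ disjoint links $P_j$, from $Y_{a_j}$ to $Y_{b_j}$, pairing up the batch. Use $Y_{a_j}\cup P_j\cup Y_{b_j}$ as new trees. For $j<j'$, use the model edge between $Y_{b_j}$ and $Y_{a_{j'}}$. The triangle on $j<j'<j''$ consists of $P_{j'}$ and null edges, so this model is odd.

We may thus assume that (F3) gives a hitting set of size at most $2s-2$ for every batch $j$. Let $Z_j$ be its set of uncontracted vertices. The hitting set misses at least two contracted vertices. So the batch has two *special* trees such that $Z_j$ meets every link between them.

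Say that two batches *conflict* if the set $Z_j$ of one meets a tree of the other. Any $h$ batches span at most $(2s-2)h$ conflicts, so the conflict graph is $(4s-3)$-colourable. Hence some four batches have no conflicts among them. Let $X$ be the union of their sets $Z_j$. Then $|X|\le8s-8$, and $X$ misses all $8s$ trees of these four batches.

**Step 3: one more path.** Let $M$ be the submodel formed by all trees that miss $X$. Obtain $H$ from $M$ by repeatedly deleting vertices of degree one. Every leaf of the tree $Y_v\cap H$ is an end of a model edge, so $H$ is 2-connected.

Suppose $H$ lay in a small side of order at most $|X|+1<8s$. Some tree of $M$ avoids the separator, so it too would lie in that side, contrary to (T1). By (T2), $H$ lies in the large block of $G-X$. Lemma 2(2) gives a non-zero $V(H)$-path $P$ in $G-X$. Apply Lemma 3 in $G-X$ to the components of $M-E(H)$. We may then assume that $P$ meets only those trees of $M$ that contain its ends.

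If both ends lie in one tree $Y_u$, extend $P$ from its ends, disjointly inside $Y_u\cap H$, to two different leaves. Then add a model edge at each leaf. In either case we now have a non-zero path between two different trees $Y_w,Y_{w'}$. It meets $H\cap(Y_w\cup Y_{w'})$ only in its ends, and it meets at most three trees of $M$.

One of our four batches contains none of these trees. Extend the path through $Y_w\cap H$ and $Y_{w'}\cap H$, and along model edges, to the two special trees of that batch. This gives a link between them that avoids $X$, a contradiction. ∎

## 6. Flat walls

A *patch* of a wall $W$ is a subwall of even size at least 4 that is disjoint from $\partial W$, uses consecutive rows and columns, and starts at an even row. It is a translate of the standard picture, from which it takes its nails and corners. Each of these has a neighbour in $W$ outside the patch.

Flatness of subwalls is assumed without proof in [HJW]. It is sensitive to the definitions [A, SST], so we prove what we need. No labels are involved.

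**Lemma 8.** *Every patch $U$ of a weakly flat wall $W$ is flat. It has a certifying separation $(A_U,B_U)$ with $B_U$ connected and $V(B_U)\cap V(W)=V(U)$.*

*Proof.* Take $(A,B)$ and a rendition as in the definition of weak flatness. A path that uses an edge of a cell $c$, and has no end at a non-node vertex of $c$, contains two nodes of $c$. Hence:

(†) Two such paths cannot be disjoint.

Every cycle of $W$ passes between some two consecutive columns along two different rows. Using the first and last columns, extend the upper passage to a path between the top corners. Extend the lower passage to a disjoint path between the bottom corners. By (†), no cell contains a cycle of $W$.

A forest with at most three marked vertices can be drawn in a disc so that it meets the boundary exactly in those vertices. So we can draw $W$ in the sphere by drawing each $W\cap c$ in $D_c$ in this way.

Let $O=\partial U$. The graph $W-V(O)$ has an inner and an outer component. Each contains a cycle, and hence a node. They lie on different sides of $O$ by Whitney's theorem, since $W$ is a subdivision of a 3-connected planar graph. Let $\Delta$ be the closed disc bounded by $O$ that contains $U$.

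Call a cell $c$ *inner* if it has a node $w$ in the interior of $\Delta$. Then all nodes of $c$ lie on a disc $D'_c\subseteq D_c\cap\Delta$. Indeed, if $O$ has no edge in $c$, take $D'_c=D_c$. Otherwise $O$ crosses $D_c$ once, between the other two nodes, and we take the part containing $w$.

Let $B_U$ be the union of $O$ and the inner cells. Let $A_U$ be the union of $A$ and the other cells, with the edges of $O$ removed.

An inner cell meets a non-inner cell only in nodes on $O$. So the inner component of $W-V(O)$, with its incident edges, lies in $B_U$, while the outer component avoids $B_U$. The outer component contains $V(A\cap B)$. Thus $(A_U,B_U)$ is a separation whose separator $\Omega$ lies on $O$. The nails and corners of $U$ have neighbours outside $B_U$, so they belong to $\Omega$.

Take two disjoint $\Omega$-paths in $B_U$. Every vertex of $\Omega$ in an inner cell is a node. So by (†), no inner cell contains edges of both paths. Redraw their passages through each inner cell $c$ inside $D'_c$. This gives two disjoint curves in $\Delta$, so their ends do not alternate on $O$.

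Finally, move to $A_U$ all components of $B_U$ that do not contain $U$. ∎

Fix these separations, and let $K_U$ be the block of $B_U$ containing $U$. If a patch $U'$ avoids $\partial U$, then so does the connected graph $B_{U'}$. Consequently:

**(P)** Disjoint patches $U,U'$ have disjoint $B_U,B_{U'}$. If $U'\subseteq U-V(\partial U)$, then $B_{U'}\subseteq B_U-V(\partial U)$ and $K_{U'}\subseteq K_U$.

**Lemma 9.** *Let $r\ge4$ be even, and put $u_0=4$ and $u_{j+1}=(3u_j+1)r$. Let $W_1$ be a weakly flat wall of size $u_4+4$. Then there are a flat $r$-wall $W_2$, a subgraph $K$ and a set $\sigma\subseteq\{1,2\}$ such that:*

- *$W_2$ arises from a subwall of $W_1$ by rerouting rungs;*
- *$K$ is $i$-balanced for each $i\notin\sigma$;*
- *for every patch $U$ of $W_2$, we have $K_U\subseteq K$ and every brick of $U$ has type $\sigma$.*

*Proof.* For a patch $U$ of $W_1$, let $\Theta(U)$ be the set of non-empty types of cycles in $K_U$. Start with a patch of size $u_4$. If the current patch has size $u_{j+1}$, and its interior contains a patch of size $u_j$ with a different $\Theta$, pass to that patch. By (P), $\Theta$ shrinks each time, so this happens at most three times.

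We end with a patch $U^*$ of size $dr$, where $d=3u+1$ for some $u=u_j$. Every patch of size $u$ in its interior has the same set $\Theta=\Theta(U^*)$. Put $K=K_{U^*}$, and let $\sigma$ be the union of the members of $\Theta$.

Since $d$ is odd, every $d$-th row and column of $U^*$ together form an $r$-wall with the same boundary. Along each of its rungs not on the boundary, place two patches of $W_1$ of size $u$, each meeting the $r$-wall only in a subpath of that rung. As $d\ge2u+5$, all these patches can be chosen disjoint. By Lemma 8 and (P), we may independently replace the subpath in each patch $U$ by any path in $K_U$ with the same ends. By Lemma 2(1), for each $\theta\in\Theta$ there are two such paths whose values differ in exactly the coordinates in $\theta$.

Treat each layer from left to right, omitting its last brick. Give each brick type $\sigma$ by rerouting its right rung as follows. Earlier bricks are unaffected.

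- If $\Theta=\varnothing$, there is nothing to do.
- If $\Theta=\{\sigma\}$, use one patch to make the brick non-zero in some coordinate. The brick lies in $K$, so its type is $\sigma$.
- Otherwise, by symmetry, $\Theta$ contains $\{1\}$ and a type containing 2. In the second patch, fix one of two paths that differ only in coordinate 1. Use the first patch to make the brick 2-non-zero. If it is now 1-zero, switch paths in the second patch.

The resulting wall $W_2$ lies in $K$ and has boundary $\partial U^*$. Its nails and corners are among those of $U^*$. So $(A_{U^*},B_{U^*})$ certifies that it is flat. For a patch $U$ of $W_2$, the connected graph $B_U$ avoids $\partial U^*$. Hence $B_U\subseteq B_{U^*}$, and so $K_U\subseteq K$. ∎

## 7. Proof of Theorem A

For $t=1$, a row of $W$ gives (a). Let $t\ge2$, and put

$$p=\varphi(\varphi(t)),\qquad n=16t^6,\qquad g=p+z(p)+6n,\qquad r=200tg+24n+4.$$

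Let $T$ be the least even integer exceeding both $g$ and $R(p,u_4+4)$, with $u_4$ as in Lemma 9. All these numbers are polynomially bounded in $t$. Assume that (c) fails, so that $W$ is $g$-rich, and apply (F2).

**The clique case.** Suppose we get a $K_p$-model. By Lemma 7, it is enlarged by a 1-odd $K_{\varphi(t)}$-model $\pi'$. By Lemma 7 again, $\pi'$ is enlarged by a 2-odd $K_t$-model $\pi$. Choose a tree of $\pi'$ inside each tree of $\pi$, and add to $\pi$ the model edges of $\pi'$ between the chosen trees. The result is $(\Gamma_1,\Gamma_2)$-odd, and (T3) gives (a).

**The flat case.** Otherwise we get a set $Z$ and a weakly flat subwall in $G'=G-Z$. Take $W_2,K,\sigma$ from Lemma 9. Shift so that $K$ is $i$-null for all $i\notin\sigma$. From now on, patches are patches of $W_2$ in $G'$.

Only rungs were rerouted, so each row of a patch of size $u$ meets more than $u$ columns of $W$. By (T3) and Lemmas 8 and 9, every patch $W_0$ of size $100t$ has all the properties in (b) except possibly the linkages. If $\sigma=\{1,2\}$, we have (b.i). It remains to find the linkages in the other cases.

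**Step 1: finding paths.** Let $U_0$ be the central patch of size $200tg$. For $1\le j\le6n$, obtain $U_j$ by adding $2j$ rows or columns on each side. Let $N$ consist of the top nails of $U_0$ in its columns $0,200t,\dots,200t(6n-1)$. Put
$$G''=G'-(V(B_{U_0})\setminus N).$$

Let $i\notin\sigma$ and $|X|\le6n-2$. We claim that $G''-X$ has an $i$-non-zero $N$-path.

The set $X$ misses a cycle $D=\partial U_j$ with $j\ge1$. It also misses two of the column segments that lead up from $N$ to $D$. The cycle $D$ meets more than $g+1$ columns of $W$, so it lies in the large block of $G-Z-X$. By Lemma 2(2), there is an $i$-non-zero $V(D)$-path $P$ in $G'-X$.

The path $P$ lies in $A_{U_j}$ or in $B_{U_j}$. In the latter case it would lie in the $i$-null block $K_{U_j}$, which is impossible. So it lies in $A_{U_j}$. Thus it avoids $B_{U_0}$, by (P), and can meet the two segments only on $D$.

The graph $D\cup P$ is 2-connected and $i$-unbalanced. So it contains an $i$-non-zero path between the upper ends of the two segments. Adding the segments proves the claim.

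If $\sigma=\varnothing$, Corollary 4 now gives disjoint $N$-linkages $\mathcal P,\mathcal Q$ of size $n$ in $G''$, non-zero in coordinates 1 and 2 respectively. If $|\sigma|=1$, then (F3) gives one linkage $\mathcal P$ of size $n$, non-zero in the coordinate outside $\sigma$. In that case, ignore everything below that concerns $\mathcal Q$. The *value* of a path will mean its value in the coordinate of its linkage.

**Step 2: sorting the paths.** Given two disjoint sets of even size on a line, sweep from the left until half of one set has been passed. At least half of the other set is still ahead. Apply this four times, to the left or right ends of $\mathcal P$ against the left or right ends of $\mathcal Q$. We keep $t^6$ paths of each linkage, with $I^\ell_{\mathcal P}\cup I^r_{\mathcal P}$ disjoint from $I^\ell_{\mathcal Q}\cup I^r_{\mathcal Q}$.

"Lying entirely to the left of" and "being nested inside" are partial orders. Two applications of Dilworth's theorem therefore reduce each linkage to a pure one of size $t^2$.

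A linkage in series has one *zone*, the interval $I=I^\ell\cup I^r$. A nested or crossing linkage has two zones, $I^\ell<I^r$. All the zones of our linkages are pairwise disjoint.

If a linkage is in series, keep any $t$ of its paths. If it is not, but has $t$ paths of the same value, keep those.

Otherwise, divide it into $t$ consecutive runs of $t$ paths, and choose two paths of different values in each run. Join their right ends along the top row of $U_0$. The joining segments are disjoint, because the right ends occur in monotone order, and they lie within the old zone $I^r$. We obtain $t$ non-zero paths in series, with all their ends in the old zone $I^\ell$.

Each linkage now has size $t$, and the zones are still disjoint. Let $x_1<\dots<x_m$ be all the ends, where $m\le4t$. In cyclic order, either the zones of $\mathcal P$ are consecutive, or there are four zones and they alternate. So for some $s$ with $1\le s\le m$, the order

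$$x_{s+1},\dots,x_m,x_1,\dots,x_s\tag{2}$$

cuts no zone and satisfies (1). For a single linkage, take $s=m$. Passing to this order may exchange the two zones of a linkage. That keeps it nested or crossing, and negates all its values.

**Step 3: attaching the paths.** Number the rows and columns within $U_0$, and let $x_s$ lie in column $b$. Let $W_0$ be the patch on rows $2,\dots,100t+2$ and columns $b+1,\dots,b+100t+1$. It lies in the interior of $U_0$, and none of its columns contains a vertex of $N$.

View $W_0$ after a half-turn, so that its top nails $N_0$ are on its lowest row and are ordered from right to left. Choose $y_1<\dots<y_m$ in $N_0$. Extend the paths as follows.

- For $1\le j\le m-s$, go from $x_{s+j}$ down its column to row $100t+2+j$, then left, then up a column to $y_j$.
- For $1\le j\le s$, go from $x_{s+1-j}$ down its column to row $100t+2+j$, then right, then up a column to $y_{m+1-j}$.

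These extensions form two families of nested U-turns, side by side, so they are disjoint. They avoid the joining segments of Step 2. They lie in $K$, so they change no values. They deliver the ends to $N_0$ in the order (2).

The parts of the paths in $G''$ avoid $B_{W_0}$ by (P). The parts in $U_0$ meet $B_{W_0}$ only in the $y_j$, by Lemma 8. The linkages are therefore clean with respect to $(A_{W_0},B_{W_0})$. This gives (b.ii) if $|\sigma|=1$, and (b.iii) if $\sigma=\varnothing$. ∎

## 8. Proof of Theorem C

Put $t=3k$. By Lemma 6 and Theorem A, we may assume that some subgraph satisfies (a) or (b). By Lemma 2(3), it suffices to find $k$ disjoint 2-connected subgraphs that are unbalanced in both coordinates.

In case (a), divide the trees into $k$ triples. Each triple, with its model edges, contains a 1-non-zero triangle and a 2-non-zero triangle. No single vertex separates these two cycles, since each of the three trees meets both. So they lie in one block of that subgraph.

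In case (b.i), take $k$ disjoint bricks.

In the remaining cases, every linkage is in series. Otherwise two of its paths have the same non-zero $i$-value, where $W_0$ is $i$-null. Since $W_0$ is 2-connected, each path can be closed to a cycle by a path of $W_0$ through one fixed edge. Start both cycles at an end of that edge, and traverse the two paths from left to right. The cycles have the same $i$-value, and all their common edges lie in $i$-zero bricks. This contradicts robustness.

In case (b.ii), take every second path of the linkage. Add to it the bricks of the top layer, from the brick containing its left end to the brick containing its right end.

In case (b.iii), we have $I_{\mathcal P}<I_{\mathcal Q}$. Join the $2t$ ends of $\mathcal P$ to the $2t$ ends of $\mathcal Q$ by nested U-turns in $W_0$. This gives $t$ disjoint cycles, each containing one path from each linkage. For each of these two paths, add the segment of the top row between its ends.

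In both cases the resulting subgraphs are disjoint, 2-connected and unbalanced in both coordinates. ∎
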